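\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cl}{cl}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Recognizing complete intersections among the toric ideals\\ of signed graphs and of arbitrary matrices}
\author{Claude}
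\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huh, Kim and Park listed the graphs $G$ whose toric ideal $I_{(G,\tau)}$ is a complete intersection for all signs $\tau$ at once. We settle the question for each individual sign on each multigraph. It is decided by a single greedily chosen family of closed walks, and this gives a polynomial-time algorithm that also finds the generators. We describe recursively all signed graphs with a complete intersection toric ideal. We then drop the graph hypothesis: for any integer matrix of bit length $\ell$ whose toric ideal has height $r$, the complete intersection property can be decided in deterministic time $\ell^{O(\log(r+2))}$. This problem was known to lie in NP.
\end{abstract}

\noindent\textbf{Keywords} Signed graph; Toric ideal; Complete intersection; Mixed dominating matrix; Quasi-polynomial algorithm

\smallskip
\noindent\textbf{MSC2020} 14M25, 14M10, 05C22, 68Q25

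\section{Introduction}
We work over an arbitrary field $K$, with a variable $x_e$ for each element $e$ of a set $E$ of size $m$. Unit vectors are written $\epsilon_i$, and $\N=\{0,1,2,\dots\}$. An integer vector $u$ is the difference $u^+-u^-$ of two nonnegative vectors with disjoint supports, which we call its \emph{sides}. We put $B_u=x^{u^+}-x^{u^-}$.

A \emph{lattice} is a subgroup $L$ of $\Z^E$. Its \emph{lattice ideal} $I_L=\langle B_u\mid u\in L\rangle$ has height $\rank L$ (see \cite{ES}), and it is a \emph{complete intersection} if that many polynomials generate it. If $L$ is the integer kernel of a matrix $A$, then $I_L$ is the \emph{toric ideal} of $A$.

Multigraphs may have loops and parallel edges. A \emph{sign} $\tau$ of a multigraph $G$ attaches $1$ or $-1$ to each end of each edge. The incidence matrix $A(G,\tau)$ has the column $\tau(e,v)\epsilon_v+\tau(e,v')\epsilon_{v'}$ for an edge $e=vv'$, and its toric ideal is $I_{(G,\tau)}$. Such pairs $(G,\tau)$ are also known as bidirected graphs. We call them signed graphs, as in \cite{HKP}.

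Two special kinds of signs are well understood. For constant signs, Gitler, Reyes and Villarreal \cite{GRVi} treated bipartite graphs, Tatakis and Thoma \cite{TT,TT2} proved structure theorems for general graphs, and Bermejo, Garc\'ia-Marco and Reyes \cite{BGR} gave a polynomial-time algorithm. For digraphs, Gitler, Reyes and Vega \cite{GRV} found the graphs all of whose orientations give complete intersections. Morris \cite{Mo} showed how to decompose and recognize the acyclic digraphs that do.

For general signs, the main theorem of Huh, Kim and Park \cite{HKP} lists the simple graphs $G$ such that $I_{(G,\tau)}$ is a complete intersection for \emph{every} $\tau$. Each connected graph on their list has cycle rank at most four. For any other graph, the theorem says only that some sign fails.

For general matrices, complete intersections are characterized by gluings and by mixed dominating matrices \cite{De,FS,FMS,MT}. These characterizations put the recognition problem in NP (see the discussion in \cite{KMT}), but they do not say how to find the certificate. There are algorithms for monomial curves \cite{De,BGS} and for simplicial toric ideals \cite{BG}, and they rely on membership tests in general semigroups. We know of no earlier subexponential time bound, even for monomial curves.

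In this paper we determine, for every multigraph $G$, exactly which signs give a complete intersection. The key point is that the certificate needs no search: if any basis of the lattice works, then every shortest one does (Theorem~\ref{thm:criterion}). For signed graphs this yields a polynomial-time algorithm (Theorem~\ref{thm:poly}), which covers the recognition problems of \cite{BGR} and \cite{Mo}. We also give a structural description (Theorem~\ref{thm:structure}). Finally, we recognize complete intersections among all lattice ideals in quasi-polynomial time (Theorem~\ref{thm:general}). We do not reach polynomial time in this generality. Theorem~\ref{thm:equiv} isolates the one remaining obstacle.

Several ideas are borrowed. The walks in Theorem~\ref{thm:poly} are those of Horton's minimum cycle basis algorithm \cite{Ho}, taken in the double cover of a signed graph \cite{Za}. Theorem~\ref{thm:structure} is obtained by making the gluing theorem of \cite{FMS,MT} explicit. The proof of Theorem~\ref{thm:general} looks for two blocks of variables that share a relation, as Delorme \cite{De} does for curves.

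\section{Preliminaries}
This section fixes notation and recalls the results we use. Numbers are written in binary. Linear programming and linear algebra over $\Q$ and $\Z$ take polynomial time \cite{Sch}, and we use this without comment.

\subsection{Basic notions for lattices}
For $X\subseteq E$, let $L_X$ consist of the vectors of $L$ supported in $X$. The lattice $L$ is \emph{positive} if $L\cap\N^E=\{0\}$. In general, let $U$ be the union of the supports of the vectors in $L\cap\N^E$. By linear programming duality, some $\omega\in\N^E$ with support exactly $E\setminus U$ is orthogonal to $L$. We call any such $\omega$ a \emph{weight}, and define
\[ \deg u=\omega\cdot u^+=\omega\cdot u^-=\tfrac12\sum_{e}\omega_e|u_e|\qquad(u\in L).\]
Deleting the coordinates in $U$ turns $u$ into its \emph{reduced vector} $\bar u$, and turns $L$ into a positive lattice $\bar L$. Degrees are unchanged.

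For $M\subseteq L$, an \emph{$M$-path} is a sequence in $\N^E$ whose consecutive differences lie in $\pm M$. If the binomials $B_g$ $(g\in M)$ generate $I_L$, then any $p,q\in\N^E$ with $p-q\in L$ are joined by an $M$-path \cite{DS}. Indeed, summing the coefficients of the monomials reachable from $x^p$ defines a linear functional that vanishes on $I_L$.

\subsection{Complete intersection lattice ideals}
A vector is \emph{mixed on} $Z\subseteq E$ if it has both a positive and a negative entry in $Z$. A set $M$ of vectors mixed on $E$ is \emph{dominating} if, for every nonempty $Z$, at most $|Z|-1$ of its members are mixed on $Z$. This says that the matrix with rows $M$ is mixed dominating in the sense of \cite{FS}. Subsets of dominating sets are dominating. A \emph{dominating basis} of $L$ is a $\Z$-basis that is dominating.

\begin{theorem}[{\cite[Theorem 2.9]{FS}, \cite[Theorem 3.9]{MT}}]\label{thm:FS}
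Let $L$ be positive of rank $r$, and let $M$ consist of $r$ vectors of $L$. The binomials $B_g$ $(g\in M)$ generate $I_L$ if and only if $M$ is a dominating basis of $L$. In particular, $I_L$ is a complete intersection if and only if $L$ has a dominating basis.
\end{theorem}

A \emph{splitting} of $M$ consists of some $g\in M$ and a partition $E=X\sqcup Y$ such that $\supp g^+\subseteq X$, $\supp g^-\subseteq Y$, and every other member of $M$ is supported in $X$ or in $Y$.

\begin{theorem}[{\cite[Theorem 2.2]{FMS}, \cite[Theorems 3.11 and 3.14]{MT}}]\label{thm:FMS}\
\begin{itemize}
\item[\rm(i)] Every nonempty dominating set has a splitting.
\item[\rm(ii)] Let $L\ne0$ be positive. Then $I_L$ is a complete intersection if and only if there are a partition $E=X\sqcup Y$ and a nonzero $g\in L$ such that $\supp g^+\subseteq X$, $\supp g^-\subseteq Y$, $L=L_X+L_Y+\Z g$, and both $I_{L_X}$ and $I_{L_Y}$ are complete intersections.
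\end{itemize}
\end{theorem}

Conversely to (i), a set of mixed vectors that splits into two dominating sets is dominating, as one sees by counting on $Z\cap X$ and $Z\cap Y$. To look for a splitting with a given $g$, compute the connected components of the hypergraph formed by the supports of the other members. Thus domination can be tested recursively in polynomial time, as observed in \cite{FMS}.

The next proposition reduces everything to positive lattices. For binomial generating sets it is due to Charalambous, Thoma and Vladoiu \cite[Section 5]{CTV}, who leave the case of arbitrary generators open. A proof is in the Appendix.

\begin{proposition}\label{prop:reduce}
For every lattice $L$, the ideal $I_L$ is a complete intersection if and only if $I_{\bar L}$ is. From a dominating basis of $\bar L$ one can compute, in polynomial time, $\rank L$ binomials that generate $I_L$.
\end{proposition}

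\subsection{Even-signed walks and marked signed graphs}\label{sub:marked}
We use the following terms from \cite{HKP}. A vertex term of a closed walk is \emph{unbalanced} if the two edge ends used there have the same sign. The walk is \emph{even-signed} if it has an even number of unbalanced terms. In that case, give its edge terms coefficients $\pm1$ that change exactly at the unbalanced terms. Adding the coefficients edge by edge gives the \emph{vector} of the walk. It is defined up to sign and lies in the kernel of $A(G,\tau)$.

To describe $\bar L$ by a graph, we need parity conditions. A \emph{marked signed graph} $H$ is a signed multigraph, with vertex set $V$ and incidence matrix $A$, together with a set $W\subseteq V$ of \emph{marked} vertices. We read the columns of $A$ in the group $\Gamma=\Z^{V\setminus W}\oplus(\Z/2\Z)^W$, and let $L(H)$ be the kernel of $A\colon\Z^E\to\Gamma$. We say that $H$ is \emph{acyclic} if $L(H)$ is positive, and that $H$ is a \emph{complete intersection} if $I_{L(H)}$ is. A connected $H$ is \emph{even} if $W=\emptyset$ and all its closed walks are even-signed. Otherwise it is \emph{odd}. Put $\beta(H)=1$ in the first case and $\beta(H)=0$ in the second.

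\begin{lemma}\label{lem:image}
Let $H$ be connected. If $H$ is even, its columns generate $\{d\in\Gamma\mid\sum_v\eta_vd_v=0\}$ for some $\eta\in\{\pm1\}^V$. If $H$ is odd, they generate $\{d\in\Gamma\mid\sum_v d_v\equiv0 \pmod 2\}$. Hence $\rank L(H)=|E|-|V\setminus W|+\beta(H)$.
\end{lemma}

This standard fact is also proved in the Appendix. Now let $L$ be the kernel of $A(G,\tau)$, and treat each component $C$ of the spanning subgraph with edge set $U$ as follows. If $C$ is even, multiply the signs at each $v\in V(C)$ by the number $\eta_v$ that the lemma provides for $C$. Then shrink $C$ to one vertex, deleting its edges, and mark this vertex if $C$ is odd. Call the result the \emph{reduction} $\bar H$ of $(G,\tau)$.

A vector on $E\setminus U$ lies in $\bar L$ exactly when its image under $A(G,\tau)$ is in the group generated by the columns in $U$. So Lemma~\ref{lem:image} gives $L(\bar H)=\bar L$. For positive lattices, the least number of generators of the ideal is additive over direct sums on disjoint coordinates. Therefore $I_{(G,\tau)}$ is a complete intersection if and only if every component of $\bar H$ is.

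\section{The main results}
Subsection~\ref{sub:signed} treats signed graphs, and Subsection~\ref{sub:general} treats arbitrary lattices. The proofs are in Section~\ref{sec:proofs}.

\subsection{The complete intersection property for a given sign}\label{sub:signed}

\begin{definition}
Fix a weight. A \emph{shortest system} of $\bar L$ is obtained by repeatedly choosing a vector of $\bar L$ of least degree outside the rational span of those already chosen, for as long as possible.
\end{definition}

Let $V_t$ be the rational span of the vectors of $\bar L$ of degree at most $t$. A set is a shortest system exactly when, for every $t$, its members of degree at most $t$ form a basis of $V_t$.

\begin{theorem}\label{thm:criterion}
Let $L$ be a lattice, and let $M$ be any shortest system of $\bar L$ for any weight. Then $I_L$ is a complete intersection if and only if $M$ is a dominating basis of $\bar L$.
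\end{theorem}

Shortest vectors are hard to find in general lattices. In signed graphs they are not.

\begin{theorem}\label{thm:poly}
Let $(G,\tau)$ be a signed multigraph with $n$ vertices and $m$ edges. In polynomial time one can list at most $4nm$ even-signed closed walks whose reduced vectors contain a shortest system. Consequently, a polynomial-time algorithm decides whether $I_{(G,\tau)}$ is a complete intersection and, if it is, returns a generating set of least size.

The same algorithmic conclusion holds for all integer matrices whose columns have $\ell_1$-norm at most two.
\end{theorem}

We turn to the structure of these signed graphs. By Subsection~\ref{sub:marked}, it is enough to consider a connected acyclic marked signed graph $H$.

Color each edge of $H$ red or blue. The connected components of the subgraphs formed by the red edges and by the blue edges are the \emph{beads}. They inherit signs and marks, and they are acyclic. A vertex lying in both a red and a blue bead is a \emph{joint}. The \emph{skeleton} $Q$ is the connected multigraph with a node for each bead and an edge for each joint. Let $c$ be the cycle rank of $Q$, and put
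\[ \nu=\#\{\text{odd beads}\}-\#\{\text{marked joints}\}. \]

\begin{theorem}\label{thm:structure}
Let $H$ be a connected acyclic marked signed graph with $L(H)\neq0$. Then $H$ is a complete intersection if and only if it has a coloring with the following properties:
\begin{itemize}
\item[\rm(i)] Every bead is a complete intersection.
\item[\rm(ii)] The marked joints form a forest in $Q$. Moreover, $c+\nu=1$ if $H$ is even, and $c+\nu=2$ if $H$ is odd.
\item[\rm(iii)] Some $u\in L(H)$ is nonnegative on the red edges and nonpositive on the blue edges, and at some unmarked joint $v$ it satisfies
\[ |(Au^+)_v|=\begin{cases}1&\text{if }\nu\le1,\\ 2&\text{if }\nu=2.\end{cases}\]
\end{itemize}
\end{theorem}

The beads have fewer edges than $H$, and $H$ is trivially a complete intersection when $L(H)=0$. So the theorem builds all complete intersections recursively. When there are no marks, each step has one of four shapes. The skeleton has one cycle and no odd bead, one cycle and one odd bead, two independent cycles and no odd bead, or no cycle and two odd beads.

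\begin{example}
Consider the signed multigraph on $v_0,\dots,v_4$ whose edges $e_1,\dots,e_8$ have the columns
\[ \epsilon_0+\epsilon_1,\quad \epsilon_0-\epsilon_1,\quad \epsilon_2-\epsilon_1,\quad \epsilon_2+\epsilon_1,\quad
\epsilon_0+\epsilon_3,\quad \epsilon_0-\epsilon_3,\quad \epsilon_4-\epsilon_3,\quad \epsilon_4+\epsilon_3.\]
The all-ones vector is a weight. Color the first four edges red and the rest blue. There are two odd beads, each with a lattice of rank one, and the only joint is $v_0$. Thus $c=0$ and $\nu=2$. The vector $u=(1,1,0,0,-1,-1,0,0)$ has $Au^+=2\epsilon_0$, so the ideal is a complete intersection. It equals
\[ \langle x_1x_3-x_2x_4,\ x_5x_7-x_6x_8,\ x_1x_2-x_5x_6\rangle, \]
and up to sign these are its only quadratic binomials. Each of the six monomials shares a variable with another generator. Hence the decomposition of \cite{Mo}, which removes one cycle glued along a directed path, does not extend to signed graphs.
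\end{example}

\subsection{Arbitrary toric and lattice ideals}\label{sub:general}
A lattice may be given by generators or as the kernel of an integer matrix.

\begin{theorem}\label{thm:general}
There is a deterministic algorithm which, given a lattice $L$ of rank $r$ by an input of bit length $\ell$, decides in time $\ell^{O(\log(r+2))}$ whether $I_L$ is a complete intersection. If it is, the algorithm returns $r$ binomials generating $I_L$.
\end{theorem}

In particular, the problem is not NP-hard unless every problem in NP can be solved in quasi-polynomial time. The logarithm in the exponent comes from a single subroutine.

\begin{quote}
\textsc{Membership}: given a dominating basis $N$ of a positive lattice $\Lambda\subseteq\Z^E$, and a vector $s\in\Z^E$, decide whether $s\in\N^E+\Lambda$.
\end{quote}

\begin{theorem}\label{thm:equiv}
Recognizing complete intersection lattice ideals and \textsc{Membership} are equivalent under polynomial-time Turing reductions.
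\end{theorem}

We do not know whether \textsc{Membership} can be solved in polynomial time.

\section{Properties of dominating bases and of closed walks}
Here we collect the lemmas needed in Section~\ref{sec:proofs}. A vector \emph{leaves} a set $X\subseteq E$ if exactly one of its two sides is supported in $X$. A \emph{face} of $L$ is a set that no vector of $L$ leaves.

\begin{lemma}\label{lem:path}
Let $M$ be a dominating basis of a positive lattice $L$. For $u=\sum_{g\in M}y_gg\in L$, put $M_u=\{g\mid y_g\neq0\}$.
\begin{itemize}
\item[\rm(a)] Some $M_u$-path joins $u^+$ to $u^-$, and any such path uses every member of $M_u$.
\item[\rm(b)] We have $\deg g\le\deg u$ for all $g\in M_u$.
\item[\rm(c)] If $u$ leaves $X$, then some $g\in M_u$ leaves $X$.
\item[\rm(d)] If $F$ is a face, then $M\cap L_F$ is a basis of $L_F$.
\end{itemize}
\end{lemma}
\begin{proof}
The set $M_u$ is a dominating basis of the positive lattice $\Z M_u$, which contains $u$. So the path exists by Theorem~\ref{thm:FS}. By linear independence, the net number of its steps $p\mapsto p-g$ is $y_g$. This proves (a).

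Every point $p$ of the path has $\omega\cdot p=\deg u$, and a step $p\mapsto p\mp g$ requires $g^{\pm}\le p$. This gives (b). For (c), start from the side of $u$ supported in $X$, and take the first step to a point not supported in $X$. For (d), let $u\in L_F$. Since no vector leaves $F$, the whole path is supported in $F$, and so $M_u\subseteq L_F$.
\end{proof}

\begin{lemma}\label{lem:member}
An instance of \textsc{Membership} of bit length $\ell$ with $|N|=r$ can be solved in time $\ell^{O(\log(r+2))}$.
\end{lemma}
\begin{proof}
We seek integers $y_g$ with $s+\sum_{g\in N}y_gg\ge0$. Compute a weight $\omega$ for $\Lambda$. The entries of such a vector lie between $0$ and $\omega\cdot s$. By Cramer's rule, all solutions satisfy $|y_g|\le C$ for a computable integer $C$ of polynomial bit length. We fix $C$ and solve the problem with the constraints $|y_g|\le C$ recursively, for arbitrary $s$.

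If $N=\emptyset$, test whether $s\ge0$. Otherwise take a splitting $(g,X,Y)$, and let $N_X$ and $N_Y$ be the two parts of $N\setminus\{g\}$. Replacing $g$ by $-g$ if necessary, assume $|N_X|\le|N_Y|$. Once $y_g=k$ is fixed, the problem separates into the instances
\[ (N_X,\ s|_X+kg^+)\qquad\text{and}\qquad(N_Y,\ s|_Y-kg^-).\]
The first stays solvable when $k$ increases, and the second stays solvable when $k$ decreases. So we find by binary search the least $k\in[-C,C]$ for which the first is solvable, and answer no if there is none. We then test the second for this one value of $k$.

This takes at most $\gamma=\lceil\log_2(2C+2)\rceil$ calls with $N_X$ and one call with $N_Y$. Put $r_1=|N_X|$ and $r_2=|N_Y|$. Then $(r_1+1)+(r_2+1)=r+1$ and $r_1+1\le(r+1)/2$. By induction, the recursion tree has at most
\[ \gamma\,(r_1+1)\gamma^{\log_2(r_1+1)}+(r_2+1)\gamma^{\log_2(r_2+1)}\le(r+1)\gamma^{\log_2(r+1)} \]
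leaves. Its depth is at most $r$, and all numbers that occur have polynomial bit length.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $L$ be a positive lattice with a weight $\omega$, let $N\subseteq L$ be linearly independent and dominating, and let $b\in L\setminus\Q N$. In polynomial time, with calls to \textsc{Membership} for $N$, one can compute $g'\in b+\Z N$ with the following property. If $g\in b+\Z N$ and $N\cup\{g\}$ is dominating, then $\deg g'\le\deg g$.
\end{lemma}
\begin{proof}
Put $\Lambda=\Z N$, $\cS=\N^E+\Lambda$ and $\cT=\cS\cap(b+\cS)$. Both $\cS$ and $\cT$ are stable under adding vectors of $\N^E$, and $\omega$ is nonnegative on them.

Start from $b^+\in\cT$. For each $e$ in turn, use binary search to subtract the largest multiple of $\epsilon_e$ that keeps the vector in $\cT$. We arrive at $s\in\cT$ with $s-\epsilon_e\notin\cT$ for all $e$. The same procedure, run inside $\cS$ from any $s'\in\cS$, ends in $\Lambda$. The total amount subtracted is then a nonnegative vector congruent to $s'$ modulo $\Lambda$. We can therefore compute $p,q\in\N^E$ with $p\equiv s$ and $q\equiv s-b$ modulo $\Lambda$. Return $g'=p-q$. Note that $\deg g'\le\omega\cdot p=\omega\cdot s$.

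Now let $g$ be as in the statement. By Theorem~\ref{thm:FS}, some $(N\cup\{g\})$-path leads from $p$ to $q$. Along it, the class modulo $\Lambda$ goes from $s$ to $s-g$ in steps of $0$ and $\pm g$, and $g$ has infinite order modulo $\Lambda$. Hence the path has a step $p'\mapsto p'-g$ with $p'\equiv s$. Here $p'\ge g^+$.

We have $g^++\cS\subseteq\cT$, because $g^+-b\equiv g^-$. If $p'-g^+$ had a positive entry at some $e$, we would get $s-\epsilon_e\in\cT$. So $p'=g^+$, and $\omega\cdot s=\deg g$.
\end{proof}

Next let $A$ be an integer matrix whose columns have $\ell_1$-norm at most two. Let $\Omega$ consist of $0$ and the vectors $\pm\epsilon_v$, where $v$ runs over the rows. Write the column indexed by $e$ as $\alpha_e+\alpha'_e$ with $\alpha_e,\alpha'_e\in\Omega$. For a signed graph, we take these to be the vectors of the two ends of $e$. The \emph{double cover} has the vertex set $\Omega$ and, for each $e$, two arcs $-\alpha_e\to\alpha'_e$ and $-\alpha'_e\to\alpha_e$ labeled $e$.

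Walks may traverse arcs in either direction. For a closed walk $\mathbf w$, let the entry of $u_{\mathbf w}$ at $e$ be the number of forward minus the number of backward traversals of arcs labeled $e$. The head minus the tail of such an arc is the column indexed by $e$, so $Au_{\mathbf w}=0$. For a signed graph, the direction of traversal changes exactly at the unbalanced terms of the projected walk. Thus $\mathbf w$ projects to an even-signed closed walk with vector $u_{\mathbf w}$.

The next lemma is a form of the Euler tour argument in \cite{HKP}.

\begin{lemma}\label{lem:cover}
Every integer vector $u$ with $Au=0$ is a sum $\sum_j u_{\mathbf w_j}$, where the closed walks $\mathbf w_j$ together traverse arcs labeled $e$ exactly $|u_e|$ times, for each $e$.
\end{lemma}
\begin{proof}
Take $|u_e|$ copies of each $e$. Give each copy two ends, carrying $\alpha_e$ and $\alpha'_e$ multiplied by the sign of $u_e$. The ends are even in number and their vectors add up to zero. So they can be paired in such a way that paired ends carry opposite vectors. The pairing links the copies into cyclic chains.

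Read a copy that is entered at an end carrying $\alpha$, and left at an end carrying $\alpha'$, as a step from $-\alpha$ to $\alpha'$. This step traverses an arc labeled $e$, forward if $u_e>0$ and backward if $u_e<0$. The next copy is entered at an end carrying $-\alpha'$, so its step starts at $\alpha'$. Hence each chain is a closed walk.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proofs of Theorems~\ref{thm:criterion} and~\ref{thm:poly}}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Proposition~\ref{prop:reduce}, we may assume that $L$ is positive. The `if' part is Theorem~\ref{thm:FS}. For the `only if' part, let $M_0$ be a dominating basis. The desired conclusion does not involve the field, so we may take $K=\Q$.

By Lemma~\ref{lem:path}(b), the members of $M_0$ of degree at most $t$ form a basis of $V_t$. Hence the members of degree $t$ of $M_0$, and those of $M$, give two bases of $V_t/V_{t-1}$.

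Let $u=\sum_{g\in M_0}y_gg$ be a member of $M$ of degree $t$. An $M_0$-path from $u^+$ to $u^-$ expresses $B_u$ as a sum of terms $\pm x^pB_g$. For each $g$ the signs add up to $y_g$, and $p=0$ exactly when $\deg g=t$. If $\mathfrak m$ is the ideal generated by the variables, we obtain
\[ B_u\equiv\sum_{\deg g=t}y_gB_g\pmod{\mathfrak mI_L}.\]
The coefficients on the right form the transition matrix between our two bases of $V_t/V_{t-1}$, and this matrix is invertible. So the binomials $B_u$ $(u\in M)$ span $I_L/\mathfrak mI_L$. By the graded Nakayama lemma they generate $I_L$. By Theorem~\ref{thm:FS}, $M$ is a dominating basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let the columns of $A$ have $\ell_1$-norm at most two, and let $L$ be its kernel. Compute a weight $\omega$, and give the arcs of the double cover labeled $e$ the length $\omega_e$. For each vertex $z$ of the cover, fix a shortest-path tree of its component rooted at $z$, ignoring directions. For each arc $f$ of this component, let $\mathbf w(z,f)$ go along the tree from $z$ to the tail of $f$, cross $f$, and return along the tree. For a signed graph the vertex $0$ is isolated, so there are at most $2n\cdot2m$ such walks.

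Let $\mathbf w$ be any closed walk through $z$. Since the tree paths cancel, $u_{\mathbf w}$ is the sum of $\pm u_{\mathbf w(z,f)}$ over the arc terms $f$ of $\mathbf w$. None of these walks $\mathbf w(z,f)$ is longer than $\mathbf w$.

Now let $u\in L$ have degree at most $t$. By Lemma~\ref{lem:cover}, it is a sum of vectors of closed walks of length at most $2t$. It is therefore an integer combination of vectors $u_{\mathbf w(z,f)}$ of degree at most $t$. So, for every $t$, the listed reduced vectors of degree at most $t$ span $V_t$.

Scan the listed reduced vectors in order of increasing degree, and keep each one that is independent of those kept earlier. The result is a shortest system $M$. We can test in polynomial time whether $M$ generates $\bar L$ and is dominating. Theorem~\ref{thm:criterion} and Proposition~\ref{prop:reduce} finish the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}
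\begin{proof}
Put $L=L(H)$. Fix a coloring, and let $X$ and $Y$ be the sets of red and blue edges. The lattices $L_X$ and $L_Y$ are the direct sums of the lattices of the red and of the blue beads. So (i) says that $I_{L_X}$ and $I_{L_Y}$ are complete intersections.

The map $u\mapsto A(u|_X)$ identifies $L/(L_X+L_Y)$ with the subgroup $\Delta=A\Z^X\cap A\Z^Y$ of $\Gamma$. If $u\in L$ is nonzero and has the signs required in (iii), then its image $Au^+$ has infinite order, because $L$ is positive. By Theorem~\ref{thm:FMS}(ii), it suffices to prove two statements:
\begin{itemize}
\item $\Delta\cong\Z$ if and only if (ii) holds.
\item If (ii) holds, an element of $\Delta$ is a generator if and only if it has an entry at an unmarked joint of the absolute value stated in (iii).
\end{itemize}

The group $\Delta$ consists of the elements of $\Gamma$ that are supported on the joints and satisfy the condition of Lemma~\ref{lem:image} on each bead. Let $j$ be the number of unmarked joints and $k$ the number of even beads. Then $c+\nu=j-k+1$. Subtracting the ranks of the beads from the rank of $L$ gives
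\[ \rank\Delta=j-k+\beta(H)=c+\nu-1+\beta(H).\]
A torsion element of $\Delta$ is a set of marked joints that meets every node of $Q$ an even number of times. There is no nonzero one exactly when the marked joints form a forest. This proves the first statement.

Assume (ii), and contract the marked joints in $Q$. They join odd beads, so the resulting multigraph $Q'$ has cycle rank $c$ and exactly $\nu$ odd nodes. On a tree, prescribed parities at the nodes are realized by an edge set if and only if their sum is even, and this edge set is unique. Hence restriction to the unmarked joints identifies $\Delta$ with the group of integer vectors $d$ such that
\begin{itemize}
\item[(a)] $d$ satisfies the linear equation of each even bead, and
\item[(b)] the sum of $d$ over the edges at each odd node of $Q'$ is even, with loops counted twice.
\end{itemize}
The solutions of (a) form a group $\Z d_0$ of rank one. The columns of the system (a) have $\ell_1$-norm at most two. By Lemma~\ref{lem:cover}, $\Z d_0$ is generated by vectors of cycles of the double cover of this system, and their entries have absolute value at most two. As the entries of $d_0$ are coprime, one of them is $\pm1$.

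If $\nu\le1$, then (b) follows from (a). Indeed, the sums at the even nodes are even, and the sums at all nodes add up to twice the sum of the entries. So $\Delta=\Z d_0$, and its generators are its elements with an entry $\pm1$.

If $\nu=2$, then $Q'$ is a tree. In this case $d_0$ is $\pm1$ on the path between the two odd nodes and zero elsewhere. So $\Delta=2\Z d_0$, and its generators are its elements with an entry $\pm2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{sub:proofgeneral}
By Proposition~\ref{prop:reduce}, we may assume that $L$ is positive. Fix a weight $\omega$. We start from any rational basis contained in $L$ and improve it in rounds. We cannot tell which of the current vectors belong to a shortest system, but we will show that their number grows in every round.

We first compute a chain of faces $\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_h=E$, from the top down. Given $F_i\ne\emptyset$, take a vertex $\phi$ of the polytope
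\[ \Big\{\phi\in\Q_{\ge0}^{F_i}\ \Big|\ \phi\perp L_{F_i},\ \sum_e\phi_e=1\Big\},\]
which contains a multiple of $\omega|_{F_i}$. Put $D_i=\supp\phi$ and $F_{i-1}=F_i\setminus D_i$.

Since $\phi$ is positive on $D_i$, every vector of $L_{F_i}\setminus L_{F_{i-1}}$ is mixed on $D_i$. By descending induction, each $F_i$ is a face. Since $\phi$ is a vertex, its multiples are the only vectors supported in $D_i$ that are orthogonal to $L_{F_i}$. So the projection of $L_{F_i}$ to $\Q^{D_i}$ spans $\phi^\perp$, and
\begin{equation}\label{eq:rank}
\rank L_{F_{i-1}\cup T}=\rank L_{F_{i-1}}+|T|-1\qquad\text{for }\emptyset\ne T\subseteq D_i.
\end{equation}

Let $\cB\subseteq L$ be a basis of $\Q L$, listed in order of nondecreasing degree. Call $X\subseteq E$ \emph{closed} if the members of $\cB$ supported in $X$ span $\Q L_X$. Every set $X$ lies in a smallest closed set $\cl(X)$. To compute it, expand a basis of $L_X$ in terms of $\cB$, add to $X$ the supports of the members that occur, and repeat until $X$ no longer changes.

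\begin{algorithm}[One round]\label{alg}\
\begin{itemize}
\item[1.] For each $i$ and each $z\in D_i$, form the \emph{chain of $z$}. Its first set is $F_{i-1}\cup\{z\}$. If some member of $\cB$ leaves the current set $X$, let $u$ be the first such member, and let the next set be $\cl(X\cup\supp u)$. Otherwise the chain ends.
\item[2.] For any two sets $X,X'$ occurring in these chains, let $N=\cB\cap(L_X\cup L_{X'})$. If $N$ is dominating and $L_{X\cup X'}/\Z N$ is infinite cyclic, compute a representative $b$ of a generator. Record the vector $g'$ that Lemma~\ref{lem:descent} returns for $N$ and $b$.
\item[3.] Scan $\cB$ and the recorded vectors together in order of increasing degree. Keep each vector that is independent of those kept earlier. The kept vectors form the new $\cB$.
\end{itemize}
\end{algorithm}

The full algorithm performs $r$ rounds. It answers yes exactly when the final $\cB$ is a dominating basis of $L$.

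Each chain is strictly increasing, so Step 2 considers at most $m^4$ pairs. The largest degree in $\cB$ never increases, so bit lengths stay polynomial. The algorithm therefore runs in polynomial time apart from its calls to \textsc{Membership}, and Lemma~\ref{lem:member} gives the stated time bound. A positive answer is correct by Theorem~\ref{thm:FS}.

From now on, suppose that $I_L$ is a complete intersection. For $\cC\subseteq L$, let $\rho(\cC)$ be the sum over $t$ of the dimension of the subspace of $V_t/V_{t-1}$ spanned by the members of $\cC$ of degree $t$. In Step 3, for each $t$, the kept vectors of degree at most $t$ have the same span as all scanned vectors of degree at most $t$. So discarding the other vectors does not change $\rho$.

Consider the basis $\cB$ at the start of a round. Choose a total order $\prec$ on $L$ that refines the degree, agrees with the order of $\cB$, and puts the members of $\cB$ first within each degree. Let $M$ be obtained by scanning all of $L$ in this order and keeping each vector that is independent of its predecessors. Then $M$ is a shortest system, so it is a dominating basis by Theorem~\ref{thm:criterion}. By construction,
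\begin{equation}\label{eq:order}
g\preceq u\qquad\text{for all }u\in L\text{ and }g\in M_u.
\end{equation}
Put $R=M\cap\cB$. The choice of the order gives $|R|=\rho(\cB)$. If $\rho(\cB)=r$, then $\cB=M$ is a dominating basis. It remains to show that, if $R\ne M$, the round increases $\rho$.

Let $i$ be least with $M\cap L_{F_i}\not\subseteq R$, and write $F=F_{i-1}$ and $D=D_i$. By Lemma~\ref{lem:path}(d), the set $M\cap L_F\subseteq R$ is a basis of $L_F$. By the same lemma and \eqref{eq:rank}, exactly $|D|-1$ members of $M$ lie in $L_{F_i}\setminus L_F$.

Call a nonempty set $P\subseteq D$ \emph{full} if $|P|-1$ members of $R$ lie in $L_{F\cup P}\setminus L_F$. By \eqref{eq:rank} this is the largest possible number, and it is attained exactly when $R\cap L_{F\cup P}$ spans $\Q L_{F\cup P}$. Singletons are full. If two full sets $P$ and $P'$ meet, then their union is full, since it accounts for at least
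\[ (|P|-1)+(|P'|-1)-(|P\cap P'|-1)=|P\cup P'|-1 \]
members of $R$. So the maximal full sets $P_1,\dots,P_k$ partition $D$. By the choice of $i$, we have $k\ge2$.

Put $Y_j=F\cup P_j$. This set is closed. By linear independence, every member of $M$ or of $\cB$ supported in $Y_j$ belongs to $R$. Choose $z_j\in P_j$, and let $X_j$ be the last set in the chain of $z_j$ that is contained in $Y_j$. Every set in this chain is closed; for the first one, note that $L_{F\cup\{z_j\}}=L_F$.

\begin{claim}\label{claim:leave}
For each $j$, some $g_j\in M$ leaves $X_j$ and is not supported in $Y_j$.
\end{claim}
\begin{proof}
Suppose first that some member of $\cB$ leaves $X_j$, and let $u$ be the first one. Then $u$ is not supported in $Y_j$. Otherwise the next set of the chain would still lie in the closed set $Y_j$. By Lemma~\ref{lem:path}(c) and \eqref{eq:order}, some $g_j\in M$ with $g_j\preceq u$ leaves $X_j$. If $g_j$ were supported in $Y_j$, it would belong to $\cB$. The choice of $u$ would then force $g_j=u$, a contradiction.

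Suppose next that no member of $\cB$ leaves $X_j$. Pick $y\in D\setminus P_j$. By \eqref{eq:rank}, there is a vector in $L_{F\cup\{z_j,y\}}\setminus L_F$. It has opposite signs at $z_j$ and $y$, so it leaves $X_j$. By Lemma~\ref{lem:path}(c), some $g_j\in M$ leaves $X_j$. Then $g_j\notin\cB$, and so $g_j$ is not supported in $Y_j$.
\end{proof}

\begin{claim}\label{claim:pair}
There are $j\ne l$ and $g\in M\setminus R$ such that $g$ is supported in $X_j\cup X_l$.
\end{claim}
\begin{proof}
Since $F_i$ is a face, each $g_j$ lies in $L_{F_i}\setminus L_F$, and so it is mixed on $D$. The side of $g_j$ supported in $X_j$ therefore has a nonzero entry in $P_j$. With Claim~\ref{claim:leave}, this shows that $g_j$ is supported in none of $Y_1,\dots,Y_k$.

Of the $|D|-1$ members of $M$ in $L_{F_i}\setminus L_F$, exactly $\sum_j(|P_j|-1)=|D|-k$ are supported in one of these sets. Only $k-1$ members remain. Hence $g_j=g_l$ for some $j\neq l$. Call this vector $g$.

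Its side supported in $X_j$ has a nonzero entry in $P_j$, so that side is not supported in $X_l$. Thus one side of $g$ is supported in $X_j$ and the other in $X_l$. Finally $g\notin R$, since otherwise $P_j\cup P_l$ would be full.
\end{proof}

Consider Step 2 for the pair $X_j,X_l$. The set $N$ is contained in $R$, so it is dominating. Both sets are closed and $X_j\cap X_l=F$, so \eqref{eq:rank} gives
\[ |N|=\rank L_{X_j}+\rank L_{X_l}-\rank L_F=\rank L_{X_j\cup X_l}-1.\]
Thus $N\cup\{g\}$ spans $\Q L_{X_j\cup X_l}$. Being part of the $\Z$-basis $M$ of $L$, it is a $\Z$-basis of $L_{X_j\cup X_l}$. Hence the pair passes the test in Step 2, and $b\equiv\pm g$ modulo $\Z N$.

The recorded vector $g'$ lies in $\pm g+\Z N$. We have $\deg g'\le\deg g$ by Lemma~\ref{lem:descent}, and $\deg g\le\deg g'$ by Lemma~\ref{lem:path}(b). Let $t$ be the common degree. The space $V_{t-1}+\Q R$ is spanned by members of $M$ other than $g$, so it does not contain $g'$. By \eqref{eq:order} and the choice of $\prec$, it contains every member of $\cB$ of degree $t$. Therefore $\rho(\cB\cup\{g'\})>\rho(\cB)$.

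After at most $r$ rounds we have $\rho(\cB)=r$, and this persists. The algorithm then answers yes, and Proposition~\ref{prop:reduce} supplies the generators. \qed

\subsection{Proof of Theorem~\ref{thm:equiv}}
\begin{proof}
Subsection~\ref{sub:proofgeneral} reduces recognition to \textsc{Membership}. Conversely, let $N$, $\Lambda$ and $s$ be given, and compute a weight $\omega$ for $\Lambda$. If $\omega\cdot s\le0$, then $s\in\N^E+\Lambda$ exactly when $s\in\Lambda$. So assume $\omega\cdot s>0$. Add four new coordinates $1,2,3,4$, and put
\[ L=\Lambda+\Z(s+\epsilon_1-\epsilon_2)+\Z(s+\epsilon_3-\epsilon_4).\]
Setting $\omega_1=\omega_3=1$ and $\omega_2=\omega_4=\omega\cdot s+1$ shows that $L$ is positive. We prove that $I_L$ is a complete intersection if and only if $s\in\N^E+\Lambda$.

If $s\in\N^E+\Lambda$, we may assume $s\ge0$ without changing $L$. The two new generators can then be split off one after the other. Together with $N$, they form a dominating basis.

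Conversely, let $M$ be a dominating basis of $L$. The sets $E$, $E\cup\{1,2\}$ and $E\cup\{3,4\}$ are faces. By Lemma~\ref{lem:path}(d), up to signs $M$ consists of a basis of $\Lambda$ and two vectors $s'+\epsilon_1-\epsilon_2$ and $s''+\epsilon_3-\epsilon_4$ with $s',s''\in s+\Lambda$.

Some $M$-path joins $\epsilon_1+\epsilon_4$ to $\epsilon_2+\epsilon_3$. So a member of $M$ has a side that is at most $\epsilon_1+\epsilon_4$. This forces $s'\le0$ or $s''\ge0$. The first is impossible, as $\omega\cdot s'>0$. Hence $s\in\N^E+\Lambda$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:reduce}}
\begin{proof}
We may assume $U\ne\emptyset$. Note that $\rank L=\rank L_U+\rank\bar L$.

Let $\bar M$ be a dominating basis of $\bar L$, and lift it to a set $M\subseteq L$. Compute $p\in L\cap\N^E$ with support $U$ that is not a proper multiple of a vector of $L$. Extend $p$ to a basis $M'$ of $L_U$. Let $J$ be generated by the $\rank L$ binomials $B_g$ with $g\in M\cup M'$.

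Since $x^p-1\in J$, the variables indexed by $U$ are invertible modulo $J$. Consequently $x^v\equiv1\pmod J$ for all $v\in L_U$. For $u\in L$, an $\bar M$-path from $\bar u^+$ to $\bar u^-$ lifts to a sequence in $\Z^U\times\N^{E\setminus U}$ with steps in $\pm M$. This sequence leads from $u^+$ to $u^-+v$ for some $v\in L_U$. Hence $x^{u^+}\equiv x^{u^-}\pmod J$, and $J=I_L$.

Conversely, suppose that $\rank L$ polynomials generate $I_L$. Grade the polynomial ring by a weight. The maximal ideal
\[ \mathfrak n=\langle x_e-1\mid e\in U\rangle+\langle x_e\mid e\notin U\rangle \]
is homogeneous and contains $I_L$. So $I_L/\mathfrak nI_L$ is a graded vector space of dimension at most $\rank L$.

Its part of degree zero is $I_{L_U}/\mathfrak n_0I_{L_U}$, computed in $K[x_e\mid e\in U]$. By Nakayama's lemma at $\mathfrak n_0$ and Krull's height theorem, this part has dimension at least $\rank L_U$.

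Substituting $x_e=1$ for all $e\in U$ kills the part of degree zero. It maps $I_L/\mathfrak nI_L$ onto $I_{\bar L}/\mathfrak mI_{\bar L}$, where $\mathfrak m$ is generated by the remaining variables. So the latter space has dimension at most $\rank\bar L$. By the graded Nakayama lemma, $I_{\bar L}$ is a complete intersection.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:image}}
\begin{proof}
Choose a spanning tree, and choose $\eta\in\{\pm1\}^V$ orthogonal to the columns of its edges. Multiplying the signs at each $v$ by $\eta_v$ does not change which vertex terms are unbalanced. So we may assume that $\eta$ is the all-ones vector.

The columns of the tree then generate the vectors of $\Z^V$ with coordinate sum zero. Every column has sum $0$ or $\pm2$. Multiplying the signs of all the edge ends along a closed walk shows that the walk is even-signed exactly when it has an even number of edge terms with column sum $\pm2$. Hence a column with sum $\pm2$ exists if and only if some closed walk is not even-signed. Finally, reading a marked vertex $v$ modulo $2$ amounts to adjoining the generator $2\epsilon_v$. This gives both descriptions of the image, and the rank formula follows.
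\end{proof}

\end{document}
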